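\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathsf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\dd}{/\mspace{-6mu}/}
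\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Char}{char}

\title[Integration between quotients]{Integration between reductive and torus quotients without a linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group with maximal torus $T$. Martin's formula, extended by Maddock to projective varieties over any field, computes integrals on a GIT quotient by $G$ from the quotient by $T$. We prove it for any two proper quotient stacks $[U/G]$ and $[V/T]$ of open subsets of a $G$-space with $U$ dense in $V$, over any field, as an identity in the rational Chow group of an arbitrary base. In characteristic zero, when $V$ is Weyl-invariant and $U$ is the intersection of its translates, we go further in two ways. For free actions the identity holds with integer coefficients. For arbitrary proper good quotients it holds for Euler characteristics of coherent sheaves, with no assumption of projectivity, smoothness, or finiteness of stabilizers.
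\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{A brief history}
Let $G$ be a connected reductive group, $T$ a maximal torus, $N$ its normalizer, and $W$ the Weyl group. Ellingsrud and Str\o mme \cite{ES}, for Chow rings of quotients of projective space, and Brion \cite{Bri}, for the cohomology of quotients of smooth complex projective varieties, recovered the invariants of $X\dd G$ from the $W$-anti-invariant classes on $X\dd T$. Martin \cite{Mar} proved the corresponding integration formula by symplectic methods:
\begin{equation}\label{eq:martin}
\int_{X\dd T}\ctop(\fg/\ft)\frown\tilde\sigma=|W|\int_{X\dd G}\sigma,
\end{equation}
where $\tilde\sigma$ is a lift of $\sigma$. He also deduced an index formula. For topological $K$-theory see Harada and Landweber \cite{HaL}, and for an equivariant version see Ontani \cite{Ont}.

Maddock \cite{Mad} proved \eqref{eq:martin} for degrees of zero-cycles when $X$ is a possibly singular projective variety over any field, with an ample linearization for which $X^{ss}_T=X^s_T$. He showed algebraically that the ratio of the two integrals depends only on $G$, and computed it in type $\mathbf A$. For the other types he used Martin's theorem, and he asked for an algebraic proof \cite[\S6]{Mad}.

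Not every proper quotient comes from an ample line bundle. Zhang \cite[Thm.~1.2]{Zha} recently settled a conjecture of Bia\l ynicki-Birula by showing, in characteristic zero, that if an $N$-invariant open set $V$ has a proper good quotient by $T$, then $\bigcap_g gV$ is open and has a proper good quotient by $G$. When $T$ acts freely on $V$, he also obtained a presentation of the Chow ring and an integration formula \cite[Thm.~5.2]{Zha}. This is the closest earlier work.

\subsection*{The main goal}
We ask how much of this setting the formula needs. We will drop the $N$-invariance of $V$, replace degrees by push-forwards to a base, keep track of torsion, and allow infinite stabilizers.

A \emph{space} is a separated algebraic space of finite type over a field $k$. Let $X$ be a $G$-space with an invariant morphism to a space $S$.

\begin{definition}
A \emph{proper pair} consists of open subspaces $U\subseteq V\subseteq X$, invariant under $G$ and $T$ respectively, such that the stacks $\cU:=[U/G]$ and $\cV:=[V/T]$ are proper over $S$. The pair is \emph{dense} if $U$ is dense in $V$. It is \emph{symmetric} if $V$ is $N$-invariant and $U=\bigcap_{g\in G}gV$ on geometric points.
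\end{definition}

Stabilizers in a proper pair are finite. Maddock's hypotheses give the symmetric pair $(X^{ss}_G,X^{ss}_T)$ over $S=\Spec k$. As in \cite{Mad}, a \emph{lift} of a class $\sigma$ on $\cU$ is a class $\tilde\sigma$ on $\cV$ with the same pull-back to $[U/T]$. We write $\int$ for the push-forward to $S$.

\subsection*{New results}
The first theorem (proved in \S\ref{sec:dense} and \S\ref{sec:incidence}) concerns cycles of every dimension.

\begin{theorem}\label{thm:A}
Let $(U,V)$ be a proper pair over any field, either dense or symmetric. For every $\sigma\in A_*(\cU)_\Q$, the class $\ctop(\fg/\ft)\frown\tilde\sigma\in A_*(\cV)_\Q$ is independent of the lift, and in $A_*(S)_\Q$ one has
\begin{equation}\label{eq:main}
\int_{\cV}\ctop(\fg/\ft)\frown\tilde\sigma=|W|\int_{\cU}\sigma.
\end{equation}
\end{theorem}

The proof is algebraic and uniform in the root system, as Maddock asked. For symmetric pairs over $S=\Spec k$ the statement is essentially Zhang's. For dense pairs nothing like the Hilbert--Mumford criterion is assumed to relate $U$ and $V$. In particular, the stability hypothesis on the torus can be dropped in GIT.

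\begin{corollary}\label{cor:git}
Let $T$ be split, and let $X$ be an irreducible projective $G$-variety with an ample linearization for which $X^{ss}_G=X^s_G\ne\emptyset$. Then \eqref{eq:main} holds for $U=X^s_G$, with $V$ the $T$-semi-stable locus of the linearization twisted by a small general rational character.
\end{corollary}

For split $T$, choose a Borel subgroup $B\supseteq T$ and put $\Delta:=\ctop(\fb/\ft)$. Maddock shows that $\Delta$ annihilates the classes supported on $X^{ss}_T\setminus X^{ss}_G$ when $X$ is smooth, and obtains this up to numerical equivalence when $X$ is singular \cite[\S1.4, \S2.3]{Mad}. Our second theorem (proved in \S\ref{sec:dense} and \S\ref{sec:application}) retains torsion.

\begin{theorem}\label{thm:B}
Let $T$ be split and let $(U,V)$ be a proper pair.
\begin{enumerate}
\item If $\Char k=0$ and the pair is symmetric, then $\Delta$ annihilates the integral Chow group $A^T_*(V\setminus U)$.
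\item Suppose that $\cU$ and $\cV$ are algebraic spaces. Then \eqref{eq:main} holds for integral classes, in $A_*(S)$, if $\Char k=0$ and the pair is symmetric. It also holds in any characteristic if the pair is dense and $V$ is smooth over $k$.
\end{enumerate}
\end{theorem}

When stabilizers are infinite, zero-cycles have no reasonable degree \cite{EGS}. Coherent sheaves still have Euler characteristics, $\chi([U/G],\cF):=\sum_i(-1)^i\dim H^i(U,\cF)^G$. For these we can remove projectivity, smoothness, and finiteness of stabilizers together (\S\ref{sec:sss}).

\begin{theorem}\label{thm:C}
Let $k$ be algebraically closed of characteristic zero. Let $V$ be an $N$-invariant open subspace of a $G$-space $X$ that has a proper good quotient by $T$, and put $U=\bigcap_g gV$. For every $G$-equivariant coherent sheaf $\cF$ on $X$,
\[
\sum_i(-1)^i\chi\bigl([V/T],\cF\otimes\textstyle\bigwedge^i(\fg/\ft)^\vee\bigr)=|W|\cdot\chi([U/G],\cF).
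\]
\end{theorem}

When $X$ is a point this is Weyl's integration formula. For a projective GIT quotient it follows by applying Weyl's formula to $H^0(X,\cF\otimes L^m)$ and comparing Hilbert polynomials. The new case is that of quotients with no linearization $L$.

There are two main ingredients. The first is a deformation over $\P^1$, built from the wonderful compactification, that links $\cV$ to a bundle over $\cU$ with fibre a product of two flag varieties (\S\ref{sec:deformation}). The second handles singularities. It replaces Kempf's optimal parabolic subgroup \cite{Kem}, whose construction needs a linearization. Say that the Borel subgroup $gBg^{-1}$ \emph{destabilizes} $x$ if $Bg^{-1}x\cap V=\emptyset$. These subgroups form a closed subset $I_x$ of the flag variety.

\begin{theorem}\label{thm:D}
Let $\Char k=0$, let $T$ be split, and let $(U,V)$ be a symmetric proper pair. Let $K/k$ be a field extension and $x\in(V\setminus U)(K)$. Then $I_x$ carries a zero-cycle of degree one over $K$, and each $t\in T(K)$ that fixes $x$ fixes a geometric point of $I_x$.
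\end{theorem}

In \S\ref{sec:limits} we give examples showing that several hypotheses are necessary, and state what we have not been able to decide.

\section*{Notation}

Reductive groups (with $T$ split)
\begin{itemize}
\item $B^-$ is the Borel subgroup opposite to $B$, and $\alpha_1,\dots,\alpha_r$ are the simple roots.
\item $G_\ad\supseteq B_\ad\supseteq T_\ad$ are the quotients by the centre of $G$.
\item For a cocharacter $\lambda$ of $T$, the parabolic subgroup $P_\lambda$ has roots $\{\alpha:\langle\alpha,\lambda\rangle\ge0\}$.
\item $C:=G/B\times G/B^-$. Its open $G$-orbit is $G/T$, so $[C/G_\ad]$ contains $BT_\ad$ as an open substack.
\end{itemize}

Group actions and quotients
\begin{itemize}
\item Groups act on spaces on the left and on torsors on the right. A \emph{frame} is a section of a torsor.
\item $Z:=V\setminus U$, $\cZ:=[Z/T]$, and $\cC:=[(U\times C)/G]$. The last contains $[U/T]$ as an open substack.
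\item $O$ is a discrete valuation ring containing $k$, with uniformizer $z$. We write $z^\lambda$ for $\lambda(z)$, and $x(0)$ for the closed point of an $O$-point $x$.
\end{itemize}

Intersection theory
\begin{itemize}
\item $\HH$ is one of three theories: rational Chow groups; integral Chow groups, if $\cU$ and $\cV$ are algebraic spaces; or the Grothendieck group $G_0(-)_\Q$ of coherent sheaves, if $\Char k=0$. See the appendix.
\item The Euler class $e(E)$ is $\ctop(E)$ in Chow theory and $\sum(-1)^i[\bigwedge^iE^\vee]$ in $K$-theory. In both, $\Delta:=e(\fb/\ft)$.
\end{itemize}

\section{A deformation between the two quotients}\label{sec:deformation}

In this section $T$ is split and $(U,V)$ is any proper pair. Our aim is Proposition \ref{prop:deformation}. The idea is that an arc in $V$ with generic point in $U$ has a limit in $\cV$ and a limit in $\cU$, and these give two vertices of the Bruhat--Tits building. We move from the first vertex to the second. If the arc leaves $U$, this path leaves the apartment of $T$ at once.

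\subsection{Arcs}
Because $\cV$ is separated, the action map $T\times V\to V\times V$ is proper. The valuative criterion gives:
\begin{equation}\label{eq:sep}
\text{if $x,y\in V(O)$ and $x=z^\lambda y$ generically, then $\lambda=0$ and $x=y$.}
\end{equation}
We also use the Cartan decomposition for $O=\bar k[[z]]$: the double cosets $G(O)z^\lambda G(O)$ cover $G(\bar k((z)))$, and each determines $\lambda$ up to $W$.

\begin{lemma}\label{lem:J}
Put $J_\lambda:=G(O)\cap z^\lambda G(O)z^{-\lambda}$.
\begin{enumerate}
\item $P_{-\lambda}(O)\subseteq J_\lambda$, and $h(0)\in P_{-\lambda}$ for every $h\in J_\lambda$.
\item If $\lambda'$ and $\lambda-\lambda'$ are dominant, then $J_\lambda\subseteq J_{\lambda'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $G$ in $GL_n$ so that $\lambda$ is diagonal with weights $\lambda_i$. The subgroup $P_{-\lambda}$ is cut out by $h_{ij}=0$ for $\lambda_i>\lambda_j$, and $z^{-\lambda}hz^\lambda$ has entries $z^{\lambda_j-\lambda_i}h_{ij}$. This proves (1).

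By (1), any $h\in J_\lambda$ lies in the open cell of $P_{-\lambda}$. Hence $h=uq$, where $q\in P_{-\lambda}(O)$ and $u=\prod_{\langle\alpha,\lambda\rangle>0}u_\alpha(c_\alpha)$ is a product of root elements with $c_\alpha\in O$. Then $u\in J_\lambda$, so $\ord c_\alpha\ge\langle\alpha,\lambda\rangle\ge\langle\alpha,\lambda'\rangle$, and thus $u\in J_{\lambda'}$. The hypothesis implies $P_{-\lambda}\subseteq P_{-\lambda'}$, so $q\in J_{\lambda'}$ too.
\end{proof}

\subsection{A common model}\label{sec:model}
Identify $T_\ad$ with $\G_m^r\subseteq\A^r$ by the simple roots. We need the local structure of the wonderful compactification \cite[\S6.1]{BK}, whose construction for split groups is defined over the prime field.

\begin{theorem}[De Concini--Procesi, Strickland]\label{thm:wonderful}
The group $G_\ad$ has a smooth projective $G_\ad\times G_\ad$-equivariant compactification $\overline G_\ad$ with $r$ boundary divisors. Multiplication $G_\ad\times T_\ad\times G_\ad\to G_\ad$ extends to a smooth surjection $G_\ad\times\A^r\times G_\ad\to\overline G_\ad$, under which these divisors pull back to the coordinate hyperplanes.
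\end{theorem}

Let $U_0:=U_{\mathrm{red}}$, and let $U_{j+1}$ be the reduced non-normal locus of $U_j$. Let $\tilde U$ be the disjoint union of the normalizations of the $U_j$. It is a normal $G$-space, finite over $U$. By the localization sequence and descending induction on $j$,
\begin{equation}\label{eq:onto}
\HH([\tilde U/T])\to\HH([U/T])\quad\text{is surjective.}
\end{equation}

Since $G$ acts properly on $U$, the morphism
\[
\tilde U\times G\to U\times_SU\times\overline G_\ad,\qquad(x,g)\mapsto(x,g^{-1}x,g),
\]
is finite. Let $\Gamma$ be the normalization of $V\times_SU\times\overline G_\ad$ in $\tilde U\times G$. It is normal and finite over this product, and the part of it lying over $U\subseteq V$ is the dense open subspace $\tilde U\times G$. The action $(t,h)(x,y,g)=(tx,hy,tgh^{-1})$ of $T\times G$ lifts to $\Gamma$. Put
\[
Y:=[\Gamma/(T\times G)].
\]
This stack has proper morphisms $v:Y\to\cV$ and $u:Y\to\cU$ over $S$. The open substack $Y^\circ:=v^{-1}([U/T])$ is dense and equals $[\tilde U/T]$. Let $\partial Y$ be its complement. The boundary of $\overline G_\ad$ gives effective Cartier divisors $D_1,\dots,D_r$ on $Y$, supported in $\partial Y$.

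Let $\cE_0$ and $\cE_1$ be the $G_\ad$-torsors on $Y$ induced by $V\to\cV$ and $U\to\cU$. They are identified over $Y^\circ$: on $\tilde U\times G$ their tautological frames satisfy $e_1=e_0g$. Call a pair of local frames $(e_0,e_1)$ \emph{adapted} if, over $Y^\circ$,
\[
e_1=e_0a\quad\text{with $a\in T_\ad$ and $\alpha_i(a)$ a local equation of $D_i$ for each $i$.}
\]
By Theorem \ref{thm:wonderful}, adapted pairs exist locally in the smooth topology.

\subsection{An intermediate torsor}
Let $s$ be the coordinate on $\P^1$. Let $M_1$ be the normalized blow-up of $Y\times\P^1$ in the product of the ideals of the $D_i\times\{0\}$. It is an isomorphism over
\[
M^\circ:=(Y\times\P^1)\setminus(\partial Y\times\{0\}).
\]
The inverse image $D'_i\subseteq M_1$ of $D_i\times\{0\}$ is a Cartier divisor. Given an adapted pair, choose locally on $M_1$ a rational map $a'$ to $T_\ad$ such that each $\alpha_i(a')$ is an equation of $D'_i$.

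\begin{lemma}\label{lem:torsor}
There is a $G_\ad$-torsor $\cE$ on $M_1$, equal to $\cE_0$ on $M^\circ$, for which all the $e_0a'$ are frames. Near the closure of $Y^\circ\times\{0\}$ it equals $\cE_1$. On an $O$-point of $M_1$ with generic point over $Y^\circ$, the same rule gives a frame of $\cE$ from any adapted pair defined over $O$.
\end{lemma}
\begin{proof}
Take a second adapted pair $(e_0h,e_1h_1)$, with associated elements $b$ and $b'$ in place of $a$ and $a'$. Then $a^{-1}hb=h_1$ is regular. We must show that $a'^{-1}hb'$ is regular. As $M_1$ is normal and $G_\ad$ is affine, it suffices to do so on $O$-points with generic point over $Y^\circ$. There $a,b\in z^\lambda T_\ad(O)$ and $a',b'\in z^{\lambda'}T_\ad(O)$, where
\[
\langle\alpha_i,\lambda\rangle=\ord D_i\ \ge\ \ord D'_i=\langle\alpha_i,\lambda'\rangle\ \ge\ 0.
\]
So $h\in J_\lambda\subseteq J_{\lambda'}$ by Lemma \ref{lem:J} for $G_\ad$. This constructs $\cE$ and proves the last assertion. On $M^\circ$ we may take $a'=1$.

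Let $d_i,d'_i$ be local equations of $D_i,D'_i$ near $s=0$. The functions $d_i/d'_i$ and $s/d'_i$ generate the unit ideal. The second vanishes on $Y^\circ\times\{0\}$, so the first is a unit near the closure of that substack. There we may take $a'=a$.
\end{proof}

\subsection{The deformation}
Over $M^\circ$ the torsor $\cE=\cE_0$ has a reduction to $T_\ad$, that is, a section of the open part $\cE/T_\ad$ of the bundle $\cE\times^{G_\ad}C$. Let $M$ be the closure of this section in $\cE\times^{G_\ad}C$, and let $Y'\subseteq M$ be the closure of $Y^\circ\times\{0\}$. The morphism $M\to Y\times\P^1$ is representable and proper, and is an isomorphism over $M^\circ$. By construction there is a morphism $\psi:M\to[C/G_\ad]$.

\begin{proposition}\label{prop:deformation}
The following hold.
\begin{enumerate}
\item On $M^\circ$, the morphism $\psi$ is the composite $M^\circ\to\cV\to BT_\ad$.
\item The morphism $Y^\circ\to[U/T]$ extends to a proper $S$-morphism $\varphi:Y'\to\cC$ through which $\psi|_{Y'}$ factors.
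\item $\psi^{-1}(BT_\ad)=M^\circ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is the definition. For (2), write $\cC=\cU\times_{BG_\ad}[C/G_\ad]$ and use $u$, $\psi$, and the equality $\cE=\cE_1$ on $Y'$. The resulting morphism is proper because its source and target are proper over $S$.

Suppose (3) fails. Then, for $O=\bar k[[z]]$, there is an $O$-point of $\psi^{-1}(BT_\ad)$ with generic point in $Y^\circ\times\G_m$ and closed point over $\partial Y\times\{0\}$. Lifting to $\Gamma$ gives $x\in V(O)$, $y\in U(O)$ and $g\in G(\bar k((z)))$ such that
\[
x=gy,\qquad x(0)\notin U.
\]
After changing the lift by an element of $G(O)$, we may write $g=hz^\lambda$ with $h\in G(O)$ and $\lambda$ dominant.

If $e_0,e_1$ are the tautological frames, then $(e_0h,e_1)$ is adapted. So $\cE$ has the frame $e_0hz^{\lambda'}$, where the cocharacter $\lambda'$ of $T_\ad$ satisfies
\[
\langle\alpha_i,\lambda'\rangle=\min(\langle\alpha_i,\lambda\rangle,\ord s).
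\]
Since $\ord s>0$, the same roots vanish on $\lambda$ and on $\lambda'$. Hence $P_{-\lambda}$ is the inverse image of $P_{-\lambda'}\subseteq G_\ad$.

By assumption, the generic reduction $e_0T_\ad$ extends to a reduction of $\cE$ over $O$. So $\cE$ also has a frame $e_0z^\mu$, and $hz^{\lambda'}G_\ad(O)=z^\mu G_\ad(O)$. The Cartan decomposition gives $\mu=w\lambda'$ for some $w\in W$. If $n\in N(\bar k)$ represents $w$, then $n^{-1}h$ maps into $J_{\lambda'}$. By Lemma \ref{lem:J}(1), the element $q:=n^{-1}h(0)$ lies in $P_{-\lambda}(\bar k)$, and $z^{-\lambda}qz^\lambda\in G(O)$. Put
\[
x':=h(0)h^{-1}x,\qquad y':=n(z^{-\lambda}qz^\lambda)y.
\]
Then $y'\in U(O)$. Also $x'\in V(O)$, because $x'(0)=x(0)$ and $V$ is open. Generically $x'=nqz^\lambda y=z^{w\lambda}y'$. By \eqref{eq:sep} we get $x'=y'$, so $x(0)\in U$, a contradiction.
\end{proof}

\section{Integration}

We keep the notation of \S\ref{sec:deformation}. Here we reduce the integration formula to the vanishing of $\Delta$ on $\cZ$, and we prove that vanishing for dense pairs.

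\subsection{An operator supported on the open orbit}
Let $R$ be a quotient stack with a morphism to $[C/G_\ad]=[(G/B^-)/B_\ad]$. Put $R_T:=R\times_{BB_\ad}BT_\ad$. The projection $R_T\to R$ is a tower of torsors under line bundles, so pull-back identifies $\HH(R)$ with $\HH(R_T)$.

The $G/B^-$-bundle associated with the $T_\ad$-torsor on $R_T$ has two sections. One, $a$, comes from the given morphism. The other, $o$, comes from the $T$-fixed point $B^-$. Both are regular embeddings. Define
\[
\kappa:=a^!o_*:\HH(R)\to\HH(R).
\]
This operator commutes with proper push-forward of stacks over $[C/G_\ad]$.

\begin{lemma}\label{lem:kappa}
The operator $\kappa$ has the following properties.
\begin{enumerate}
\item If $R$ maps to the complement of $BT_\ad$, then $\kappa=0$.
\item If $R$ maps to $BT_\ad$, then $\kappa$ is multiplication by $\Delta$.
\item If $\rho:\cC\to[U/B]$ is induced by $C\to G/B$, then $\rho_*\kappa\rho^*$ is the identity.
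\end{enumerate}
\end{lemma}
\begin{proof}
The point $B^-$ lies in the open $B$-orbit of $G/B^-$, so in case (1) the two sections are disjoint.

In case (2), the projection $R_T\to R$ has a section along which $a=o$. Restriction to this section inverts the pull-back. The self-intersection formula then gives $\kappa=e(\fg/\fb^-)=\Delta$.

For (3), pull back along $[U/T]\to[U/B]$. Then $\cC$ becomes $[(U\times G/B^-)/T]$, and $\kappa\rho^*$ becomes the push-forward along the section $U\times\{B^-\}$.
\end{proof}

\subsection{The Borel quotient}
Let $\pi:M\to Y$ be the projection.

\begin{lemma}\label{lem:specialize}
If $\beta\in\HH(Y)$ and $\beta'\in\HH(Y')$ have the same restriction to $Y^\circ$, then $\Delta\frown\beta=\pi_*\kappa(\beta')$.
\end{lemma}
\begin{proof}
Extend the pull-back of $\beta$ from $M^\circ$ to a class on $M$. Let $\beta_0$ and $\beta_\infty$ be its Gysin restrictions to the fibres over $0,\infty\in\P^1$. They have the same image in $\HH(M)$, so $\pi_*\kappa(\beta_0)=\pi_*\kappa(\beta_\infty)$.

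The fibre over $\infty$ is $Y$, and $\beta_\infty=\beta$. Hence $\kappa(\beta_\infty)=\Delta\frown\beta$ by Proposition \ref{prop:deformation}(1) and Lemma \ref{lem:kappa}(2). The class $\beta_0-\beta'$ vanishes on $Y^\circ\times\{0\}$, so it comes from $M\setminus M^\circ$. It is killed by $\kappa$, by Proposition \ref{prop:deformation}(3) and Lemma \ref{lem:kappa}(1).
\end{proof}

For $\tau\in\HH(\cV)$, let $\tau_B\in\HH([U/B])$ be the unique class with the same pull-back to $[U/T]$.

\begin{proposition}\label{prop:borel}
Suppose that $v_*:\HH(Y)\to\HH(\cV)$ is surjective, or that $\Delta$ annihilates the image of $\HH(\cZ)$ in $\HH(\cV)$. Then for every $\tau\in\HH(\cV)$,
\begin{equation}\label{eq:borel}
\int_\cV\Delta\frown\tau=\int_{[U/B]}\tau_B.
\end{equation}
Moreover $\int_\cV e(\fg/\ft)\frown\tilde\sigma=|W|\int_\cU\sigma$ for every $\sigma\in\HH(\cU)$ and every lift $\tilde\sigma$.
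\end{proposition}
\begin{proof}
First let $\tau=v_*\beta$, and choose $\beta'$ as in Lemma \ref{lem:specialize}. By Proposition \ref{prop:deformation} we have $\varphi^{-1}([U/T])=Y^\circ$. So $\varphi_*\beta'$ and $\rho^*\tau_B$ agree on $[U/T]$, and $\kappa$ kills their difference. Therefore
\[
\int_\cV\Delta\frown\tau=\int_{Y'}\kappa(\beta')=\int_\cC\kappa(\varphi_*\beta')=\int_\cC\kappa(\rho^*\tau_B)=\int_{[U/B]}\tau_B.
\]
By \eqref{eq:onto}, an arbitrary $\tau$ is the sum of such a class and a class supported on $\cZ$. Under the second hypothesis, both sides of \eqref{eq:borel} vanish on the latter. So \eqref{eq:borel} holds under either hypothesis.

Now take $\tau=e(\fg/\fb)\frown\tilde\sigma$. Then $\tau_B=e(T_f)\frown f^*\sigma$, where $f:[U/B]\to\cU$ is the flag bundle and $T_f$ is its relative tangent bundle. It remains to see that $f_*\tau_B=|W|\sigma$. In Chow theory this holds because the top Chern class of $G/B$ has degree $|W|$. In $K$-theory it holds because $H^j(G/B,\Omega^i)=0$ for $i\ne j$, while $\bigoplus_iH^i(G/B,\Omega^i)$ is a trivial $G$-module of dimension $|W|$.
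\end{proof}

\subsection{Dense pairs}\label{sec:dense}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}(2) for dense pairs]
A finite extension of $k$ is injective on rational Chow groups and commutes with push-forward. So in Theorem \ref{thm:A} we may assume that $T$ is split.

The proper morphism $v$ has dense image, so it is surjective. Hence $A_*(\partial Y)_\Q\to A_*(\cZ)_\Q$ is onto. Lemma \ref{lem:specialize} with $\beta'=0$ shows that $\Delta$ annihilates the image of $A_*(\partial Y)_\Q$ in $A_*(Y)_\Q$. It therefore annihilates the image of $A_*(\cZ)_\Q$ in $A_*(\cV)_\Q$. Two lifts differ by a class in this image and $\Delta$ divides $\ctop(\fg/\ft)$, which gives the independence of the lift. Proposition \ref{prop:borel} gives \eqref{eq:main}.

In Theorem \ref{thm:B}(2), the space $\cV$ is smooth, and a union $Y_0$ of components of $Y$ maps birationally onto it. The projection formula gives $v_*(v^*\tau\frown[Y_0])=\tau$. So $v_*$ is onto with integer coefficients, and Proposition \ref{prop:borel} applies.
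\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:git}]
A general twist has no strictly $T$-semi-stable points, and a small twist keeps every $T$-stable point stable. So $X^s_G\subseteq X^s_T\subseteq V$, and $(X^s_G,V)$ is a dense proper pair.
\end{proof}

\section{Vanishing on the unstable locus}

In this section $T$ is split and $(U,V)$ is a symmetric proper pair. We show that $\Delta$ annihilates $\HH(\cZ)$.

\subsection{Destabilizing Borel subgroups}\label{sec:incidence}
Consider the closed $T$-invariant subspace
\[
I:=\{(x,gB)\in V\times G/B:\ g^{-1}x\notin BV\}.
\]
Its fibre over $x$ is $I_x$, which is empty for $x\in U$. This incidence construction, and the rational vanishing deduced from it here, follow Zhang \cite[\S4]{Zha}. The next lemma is the argument of Brion and Maddock \cite[\S1.3]{Mad}.

\begin{lemma}\label{lem:I}
The class $\Delta$ annihilates $A^T_*(I)$ and $G^T_0(I)$.
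\end{lemma}
\begin{proof}
In both theories, restriction from $G/B$ to its $T$-fixed points is injective. The class of a fixed point restricts to a unit times $\Delta$ at that point, and to zero at the others. So $\Delta$ is a linear combination of these classes. It therefore vanishes as an operator over the smooth variety $(G/B)\setminus(G/B)^T$. Since $V$ is $N$-invariant, $I$ maps to this variety.
\end{proof}

For $x\in V(K)$ put $\Omega_x:=\{g\in G_K:gx\in V\}$. It is a dense open subset of $G_K$, invariant under left multiplication by $N$.

\begin{lemma}\label{lem:arc}
Let $K$ be algebraically closed and $O=K[[z]]$. Let $g\in G(O)$ have generic point in $\Omega_x$, with $g(0)\notin\Omega_x$. If $z^\lambda gx$ extends to $y\in V(O)$, then every Borel subgroup of $g(0)^{-1}P_\lambda g(0)$ destabilizes $x$.
\end{lemma}
\begin{proof}
For $p\in P_\lambda(K)$, the element $p':=z^\lambda pz^{-\lambda}$ lies in $G(O)$, and $p\mapsto p'(0)$ is the Levi projection. So $p'y\in V(O)$ for all $p$ in an open neighbourhood of $1$. Generically $p'y=z^\lambda pgx$.

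Suppose that $pg(0)x\in V$ for such a $p$. Then $pgx\in V(O)$, and \eqref{eq:sep} gives $\lambda=0$. Thus $gx=y$, contrary to $g(0)\notin\Omega_x$. As $P_\lambda$ is irreducible and $V$ is open, it follows that $P_\lambda g(0)x$ misses $V$.

Choose $n\in N(K)$ with $nBn^{-1}\subseteq P_\lambda$. The Borel subgroups in question are the $hBh^{-1}$ with $h\in g(0)^{-1}P_\lambda n$. For these, $Bh^{-1}x\subseteq n^{-1}P_\lambda g(0)x$ misses $V$.
\end{proof}

If $x\in Z(K)$ then $\Omega_x\ne G_K$, so an arc $g$ as in the lemma exists. Since $\cV$ is proper over $S$, a suitable $\lambda$ exists after a finite extension of $O$. Hence
\begin{equation}\label{eq:Ionto}
I\to Z\quad\text{is proper and surjective.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A} for symmetric pairs]
Reduce to split $T$ as in \S\ref{sec:dense}. By \eqref{eq:Ionto} and Lemma \ref{lem:I}, the class $\Delta$ annihilates $A_*(\cZ)_\Q$. This gives the independence of the lift, and Proposition \ref{prop:borel} gives \eqref{eq:main}.
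\end{proof}

\subsection{Anti-invariant cohomology}
From now on $\Char k=0$. A proper surjection need not be surjective on integral Chow groups, nor on equivariant $G_0$ even rationally. So we need to know more about $I_x$. Cohomology below has rational coefficients, and a superscript $a$ denotes the part on which $W$ acts by the sign character.

\begin{lemma}\label{lem:anti}
Let $k=\C$ and $S=\Spec\C$. For $x\in Z(\C)$ one has $H^*_c(T\backslash\Omega_x)^a=0$.
\end{lemma}
\begin{proof}
Let $X'$ be any $G$-space with a proper equivariant morphism to $X\setminus U$, and let $V'$ be the inverse image of $V$. The coarse quotient $V'/T$ is proper. We claim that $H^*(V'/T)^a=0$.

Suppose first that $X'$ is smooth. Then $V'/T$ has finite quotient singularities, so $H^j_T(V')=H^j(V'/T)$ is pure of weight $j$. Restriction from a smooth space to an open subspace is surjective on the weight $j$ part of $H^j$ \cite[Cor.~3.2.17]{Del}. Applying this to finite-dimensional approximations of the Borel construction, we find that $H^*_T(X')\to H^*_T(V')$ is onto. It is then onto on anti-invariant parts.

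As in \cite{Bri}, the isomorphism $H^*_T(X')=H^*(BT)\otimes_{H^*(BG)}H^*_G(X')$ shows that every anti-invariant class on $X'$ is a multiple of $\Delta$. But $I\times_VV'\to V'$ is proper and surjective, and the proof of Lemma \ref{lem:I} applies to its source. So $\Delta\frown[V']=0$ in $A^T_*(V')_\Q$, and hence $\Delta=0$ in $H^*_T(V')$. This proves the claim for smooth $X'$.

In general we may assume $X'$ reduced. Choose an equivariant resolution $X''\to X'$ that is an isomorphism outside a closed invariant subspace $X_1$, with $X_1$ and its inverse image $X_2$ of smaller dimension than $X'$. The Mayer--Vietoris sequence for the four corresponding torus quotients is $W$-equivariant. The claim holds for $X''$, and for $X_1$ and $X_2$ by induction on dimension, so it holds for $X'$.

Finally, choose a projective compactification $\overline G$ of $G$ that is equivariant for left multiplication. Let $X'$ be the closure of the graph of $g\mapsto gx$ in $\overline G\times(X\setminus U)$. Then $T\backslash\Omega_x$ is the open part of $V'/T$ lying over $G$. Apply the claim to $X'$ and to $X'\setminus G$, and use the long exact sequence of the pair.
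\end{proof}

\begin{proposition}\label{prop:euler}
For any field $K\supseteq k$ and any $x\in Z(K)$, the closed subset $\Sigma_x:=N\backslash(G_K\setminus\Omega_x)$ of $N\backslash G_K$ has Euler characteristic $1$. If $t\in T(K)$ fixes $x$, then right multiplication by $t$ fixes a geometric point of $\Sigma_x$.
\end{proposition}
\begin{proof}
Replace $X$ by its base change along $\Spec K\to S$. The data descend to a finitely generated field, and both assertions are geometric. So we may assume $k=K=\C$ and $S=\Spec\C$. Note that $t$ has finite order.

Put $F:=T\backslash(G\setminus\Omega_x)$. The group $H^*_c(T\backslash G)$ lies in even degrees and is the regular representation of $W$. By Lemma \ref{lem:anti}, the space $H^*_c(F)^a$ is therefore a line in even degree.

For an automorphism of finite order, the alternating trace on $H^*_c$ equals the Euler characteristic of the fixed locus. The actions of $W$ and $t$ on $F$ commute, so
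\[
\operatorname{tr}\bigl(t\mid H^*_c(F)^a\bigr)=\frac1{|W|}\sum_{w\in W}\operatorname{sgn}(w)\,\chi(F^{wt}).
\]
The left side is nonzero. So some $F^{wt}$ is nonempty, which gives a fixed point in $\Sigma_x=W\backslash F$. For $t=1$ only $w=1$ contributes, since $W$ acts freely, and we get $1=\chi(F)/|W|=\chi(\Sigma_x)$.
\end{proof}

\subsection{Rational points and fixed points}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $O=\bar K[[z]]$. Call an arc $\gamma\in(N\backslash G)(O)$ \emph{admissible} if its closed point lies in $\Sigma_x$ and its generic point does not. Lift $\gamma$ to $g\in G(O)$. By properness and \eqref{eq:sep}, there is a unique rational cocharacter $\lambda$ such that $z^\lambda gx\in V(O[z^{1/m}])$ for some $m$. Put
\[
P(\gamma):=g(0)^{-1}P_\lambda g(0).
\]
By Lemma \ref{lem:arc}, all Borel subgroups of $P(\gamma)$ belong to $I_x$.

Replacing $g$ by $ng$, with $n\in N(O)$ representing $w$, replaces $\lambda$ by $w\lambda$. So $P(\gamma)$ depends only on $\gamma$. The uniqueness of $\lambda$ also shows that $P(\gamma)$ is compatible with the Galois action and is unchanged by rescaling $z$. Moreover $P(\gamma t)=t^{-1}P(\gamma)t$ whenever $t$ fixes $x$.

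Let $\xi$ be a closed point of $\Sigma_x$, with residue field $K'$. As $N\backslash G$ is smooth and $K'$ is infinite, there is an admissible arc through $\xi$ defined over $K'$. Then $P(\gamma)$ is defined over $K'$. Since $G$ is split, $P(\gamma)$ contains a Borel subgroup defined over $K'$, and so $I_x(K')\ne\emptyset$.

It thus suffices to find a zero-cycle of degree one on $\Sigma_x$. Stratify $\Sigma_x$ by smooth varieties, and choose for each stratum a smooth projective compactification with normal crossing boundary. The top Chern class of the logarithmic tangent bundle has degree equal to the Euler characteristic of the stratum. By the moving lemma it is represented by a zero-cycle on the stratum itself. The sum of these cycles has degree $\chi(\Sigma_x)=1$.

Now let $t$ fix $x$, and let $\xi\in\Sigma_x(\bar K)$ be fixed by $t$. Choose a root of unity $\zeta$ of the same order as $t$. Choose formal coordinates $y_i$ on $N\backslash G$ at $\xi$ on which $t$ acts by $\zeta^{m_i}$, with $m_i>0$. For general constants $c_i$, the arc $\gamma$ given by $y_i=c_iz^{m_i}$ is admissible, and $\gamma(\zeta z)=\gamma(z)t$. So $t$ normalizes $P(\gamma)$ and hence belongs to it. Any Borel subgroup of $P(\gamma)$ containing $t$ is a fixed point of $I_x$.
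\end{proof}

\subsection{Application}\label{sec:application}

\begin{proof}[Proof of Theorem \ref{thm:B} for symmetric pairs]
The group $A^T_*(Z)$ is generated by integral closed subspaces $R$ of approximations to the Borel construction of $Z$. Since $T$ is split, the generic point of $R$ lifts to a point $x\in Z(k(R))$. The fibre over it of the corresponding approximation for $I$ is $I_x$. The closure of a zero-cycle of degree one on this fibre pushes forward to $[R]$. So $A^T_*(I)\to A^T_*(Z)$ is onto. Part (1) now follows from Lemma \ref{lem:I}, and part (2) from Proposition \ref{prop:borel}.
\end{proof}

\begin{proposition}\label{prop:Kfinite}
Theorem \ref{thm:C} holds when $(U,V)$ is a proper pair over $\Spec k$.
\end{proposition}
\begin{proof}
We apply Proposition \ref{prop:borel} to the classes of $\cF$ on $\cU$ and $\cV$. By Lemma \ref{lem:I}, it suffices to prove that $G^T_0(I)_\Q\to G^T_0(Z)_\Q$ is onto. By the localization sequence and noetherian induction, it is enough to do so over the generic orbit of each integral $T$-invariant closed subspace of $Z$.

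Let $A\subseteq T$ be the finite stabilizer of that orbit, and let $K$ be the field of invariant rational functions. The orbit is a torsor over $K$ under the split torus $T/A$, so it has a $K$-point $x$. The map to be considered is then the push-forward from $G^A_0(I_x)$ to the representation ring of $A$. Its image is an ideal.

For $t\in A$, Theorem \ref{thm:D} provides a closed point of $I_x^t$. The structure sheaf of its reduced $A$-orbit pushes forward to a representation that becomes a permutation representation over $\bar K$. On it, $t$ has positive trace. So the characters in the ideal have no common zero on $A$, and the ideal is the whole ring after tensoring with $\Q$.
\end{proof}

\section{Strictly semi-stable points}\label{sec:sss}

We deduce Theorem \ref{thm:C} from Proposition \ref{prop:Kfinite}. Stabilizers are made finite by taking a product with an auxiliary projective variety, as in \cite[\S2.1]{Mad} and \cite[Prop.~4.7]{Zha}. The additional point is to choose that variety so that the cohomology of a given sheaf does not change.

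Replace $X$ by its open subspace $GV$. Then $V$ is dense with proper quotient, so it is maximal under saturated inclusion among open sets with a separated good $T$-quotient. By \cite[Thm.~1.2]{Zha}, the set $U$ is open, is $T$-saturated in $V$, and has a proper good quotient $U\dd G$.

\subsection{Construction}
Let $\chi_1,\dots,\chi_l$ be a basis of the character group of $G$. Let $G$ act on $(\P^1)^l$ by scaling the $j$th coordinate by $\chi_j$. For $n\ge1$ put
\[
\Pi:=\bigl(G/B\times(\P^1)^l\bigr)^n,\qquad
\|\lambda\|:=\sum_{\alpha>0}|\langle\alpha,\lambda\rangle|+\sum_j|\langle\chi_j,\lambda\rangle|.
\]
This is a norm on cocharacters of $T$. Every component of $\Pi^\lambda$ contains a $T$-fixed point. So at each point of $\Pi^\lambda$, the absolute values of the weights of $\lambda$ on the tangent space of $\Pi$ add up to $n\|\lambda\|$.

A rational character $\epsilon$ of $T$ gives an equivariant $\Q$-line bundle $L_\epsilon$ on the first factor $G/B$, with weights $w\epsilon$ at the fixed points. Put $L:=\omega_\Pi^{-1}\otimes L_\epsilon$. Choose $\epsilon$ so that:
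\begin{enumerate}
\item[(i)] $L$ is ample, and $|\langle w\epsilon,\lambda\rangle|\le\|\lambda\|$ for all $w$ and $\lambda$;
\item[(ii)] no weight of $L$ at a point of $\Pi^T$ vanishes on a nontrivial torus that is the identity component of the $T$-stabilizer of a point of $V\times\Pi$.
\end{enumerate}
Condition (i) holds for small $\epsilon$. Only finitely many tori occur in (ii), so that condition excludes finitely many proper affine subspaces.

Let $U'\subseteq U\times\Pi$ and $V'\subseteq V\times\Pi$ be the $L$-semi-stable loci for $G$ and $T$, relative to $U\dd G$ and $V\dd T$. Their good quotients are projective over these bases. By the relative Hilbert--Mumford criterion \cite{GHH}, a point is unstable exactly when it has a limit under some cocharacter, in $U\times\Pi$ or $V\times\Pi$ respectively, at which $L$ has negative weight.

\begin{lemma}\label{lem:aux}
$(U',V')$ is a symmetric proper pair in $X\times\Pi$ over $\Spec k$.
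\end{lemma}
\begin{proof}
The criterion shows that $V'$ is $N$-invariant. Since $U$ is saturated in $V$, a limit in $V$ of a point of $U$ under a cocharacter of $T$ lies in $U$. Every cocharacter of $G$ is conjugate into $T$, and $\bigcap gV'\subseteq U\times\Pi$. Hence $U'=\bigcap gV'$.

By (ii), a point with infinite $T$-stabilizer is unstable. The stabilizer of a closed $G$-orbit in $U'$ is reductive, and it contains no $\G_m$ because $U'\subseteq V'$. So it is finite, and then all stabilizers in $U'$ are finite. Thus all semi-stable points are stable for both groups, and both stacks are proper over their good quotients.
\end{proof}

\subsection{Comparison of cohomology}
We recall the quantization theorem \cite{Tel}, \cite[Thm.~3.29]{HL}. Let $G$ act on a smooth variety $R$ that is projective over an affine variety, with an ample linearization $L$. Each unstable Kempf--Ness stratum has a cocharacter $\lambda$ of $T$ and a centre, consisting of $\lambda$-fixed points $y$ at which $L$ has negative weight. For a representation of $\G_m$, let $a^+$ and $a^-$ be the sums of the absolute values of its positive and of its negative weights. The determinant of the conormal bundle of the stratum has weight
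\[
\eta=a^-(T_yR)-a^-(\fg).
\]

\begin{theorem}[Teleman, Halpern-Leistner]\label{thm:quant}
Let $E$ be an equivariant vector bundle on $R$. Suppose that, on the centre of each unstable stratum, the $\lambda$-weights of $E$ have absolute value less than $\eta$. Then $H^*(R,E)^G\to H^*(R^{ss},E)^G$ is an isomorphism.
\end{theorem}

\begin{lemma}\label{lem:compare}
Given a $G$-equivariant coherent sheaf $\cF$ on $U$, one has $\chi([U'/G],\cF)=\chi([U/G],\cF)$ for all large $n$ and all $\epsilon$ satisfying (i) and (ii). The same holds for $T$-equivariant coherent sheaves on $V$.
\end{lemma}
\begin{proof}
We show that the natural map between the derived push-forwards to $U\dd G$ is an isomorphism. This can be checked on finitely many affine \'etale charts. So we may assume that $U$ is a closed invariant subscheme of a representation $Q$. Semi-stability is compatible with this embedding.

Resolve $\cF$ by a finite complex of equivariant vector bundles on $Q$. The fixed loci $Q^\lambda$ are connected and contain the origin. So there is a constant $c$, independent of $n$ and $\epsilon$, such that the $\lambda$-weights of these bundles on $Q^\lambda$ have absolute value at most $c\|\lambda\|$.

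Let $(q,y)$ lie in the centre of an unstable stratum of $Q\times\Pi$, and put $a^\pm:=a^\pm(T_y\Pi)$. The weight of $L$ is negative, so (i) gives $a^+-a^-<\|\lambda\|$. Also $a^++a^-=n\|\lambda\|$ and $a^-(\fg)\le\|\lambda\|$. Therefore
\[
\eta\ \ge\ a^--\|\lambda\|\ >\ \tfrac{n-3}{2}\|\lambda\|.
\]
For $n\ge2c+3$, Theorem \ref{thm:quant} applies to every term of the resolution. Since $R\Gamma(\Pi,\mathcal O)=k$, we get
\[
H^*(U,\cF)^G=H^*(U\times\Pi,\cF)^G=H^*(U',\cF)^G.
\]
For $T$ the argument is the same, with $a^-(\ft)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $n$ so that Lemma \ref{lem:compare} applies to $\cF$ on $U$ and to each $\cF\otimes\bigwedge^i(\fg/\ft)^\vee$ on $V$. Then neither side of the formula changes when $(U,V)$ is replaced by $(U',V')$. Lemma \ref{lem:aux} and Proposition \ref{prop:Kfinite} finish the proof.
\end{proof}

\section{Limits of the results}\label{sec:limits}

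We close with three examples and a question.

The formula fails for proper pairs that are neither dense nor symmetric. Let $PGL_2$ act on $(\P^1)^3$, with $V=\A^3\setminus\{0\}$ and $U=\bigcap gV=\emptyset$. Then $\cV=\P^2$, and its fundamental class is a lift of $0$. But $\int_\cV\ctop(\fg/\ft)=-1$.

It also fails without reductivity. For $G=\G_a$ acting on $U=\A^1\subseteq V=\P^1$, the torus and the Weyl group are trivial. On fundamental classes the two sides of \eqref{eq:main} are $0$ and $1$.

Theorem \ref{thm:B}(1) fails in characteristic $p$. Let $PGL_2$ act on $\P^1$ through Frobenius, and take the symmetric pair $U=\emptyset$, $V=\G_m$. Then $A^*_T(V)=\Z[\alpha]/(p\alpha)$, where $\alpha$ is the positive root, and $\Delta=\alpha\ne0$.

For dense pairs that are singular and not symmetric, we have proved the formula for arbitrary lifts only with rational coefficients. Lemma \ref{lem:anti} uses the action of $W$, which such pairs need not have.

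\begin{question}
Let $\Char k=0$ and let $T$ be split. Does \eqref{eq:main} hold with integer coefficients for every dense proper pair for which $\cU$ and $\cV$ are algebraic spaces?
\end{question}

\section*{Appendix: Homology theories of quotient stacks}

For Chow groups of quotient stacks we refer to \cite{EG,Kre}, and for $G_0$ to \cite{Tho}. Both theories have flat pull-backs, push-forwards along representable proper morphisms, and refined Gysin maps for regular embeddings. These satisfy the base change, projection and self-intersection formulas. For a closed substack $R'\subseteq R$, the localization sequence
\[
\HH(R')\to\HH(R)\to\HH(R\setminus R')\to0
\]
is exact. Pull-back to a torsor under a vector bundle is an isomorphism.

We also push forward along proper morphisms between quotient stacks with finite diagonal that need not be representable. For $G_0$ in characteristic zero this is the derived direct image, which is bounded because the stacks are tame.

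For rational Chow groups in any characteristic, choose a finite surjection $R_1\to R$ from a scheme \cite[Thm.~2.7]{EHKV}. Kimura's descent sequence \cite[Thm.~1.8]{Kim}, applied to approximations as in \cite{EG}, presents $A_*(R)_\Q$ as the coequalizer of
\[
A_*(R_1\times_RR_1)_\Q\rightrightarrows A_*(R_1)_\Q.
\]
So push-forward extends uniquely and functorially from representable proper morphisms to all proper morphisms of such stacks. Its compatibility with the other operations can be checked on $R_1$. A proper surjection induces a surjection of rational Chow groups.

\end{document}
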